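\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage{fullpage}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mX}{{\widehat X}}
\newcommand{\mc}{\mathcal}
\newcommand{\zmod}[2]{\Z/{#1}\Z({#2})}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Spec}{Spec}
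\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}

\title[Local-global principles with general coefficients]{Local-global principles for Galois cohomology\\ with general coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued field. We compute the obstruction to the local-global principle for $H^n(F,A)$, for all $n>1$ and all tamely ramified Galois modules $A$ with torsion prime to the residue characteristic. It follows that the principle of Harbater, Hartmann and Krashen for $\zmod m{n-1}$ holds for every twist $\zmod mr$, and in equal characteristic for $\Gm$, outside a special case of Grunwald--Wang type. We also give counterexamples in every degree, both for general finite modules and, on a fixed regular model, for Tate twists at the residue characteristic.
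\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how the local-global principle for higher Galois cohomology depends on the coefficients, over the function field $F$ of a curve over a complete discretely valued field $K$. We write $T$ for the valuation ring of $K$ and $k$ for its residue field.

Over a global field this dependence is classical. The principle holds for $H^2(-,\mu_m)$ by the theorem of Albert, Brauer, Hasse and Noether. For $H^2(-,\Z/m\Z)$ it holds outside the special case of the Grunwald--Wang theorem, which requires $8\mid m$. For a general finite module the obstruction is computed by Poitou--Tate duality.

Over $F$, work in higher degree has followed Kato \cite{Kato86} in concentrating on the groups $H^n(F,\zmod m{n-1})$, where $\zmod mr=\mu_m^{\otimes r}$. Harbater, Hartmann and Krashen \cite[Theorems~3.2.3 and~3.3.6]{HHK14} proved a local-global principle for these groups when $n>1$ and $\cha(k)\nmid m$. Their principle holds with respect to the points on the closed fiber of a model. If $K$ is equicharacteristic, it also holds with respect to the codimension one points of a regular model. They allow other twists when $[F(\mu_m):F]$ is prime to $m$. With respect to points of the closed fiber they also treat $\Gm$, provided that $\cha(k)=0$ and $K$ contains all roots of unity.

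The equicharacteristic hypothesis was later removed by Sakagaito \cite{Sak20} and, for the set of all divisorial valuations, by Parimala and Suresh (see \cite[Section~4]{HKP}). There are variants over two-dimensional henselian local rings \cite{Hu} and over henselian base fields \cite{YWang}, as well as results at the residue characteristic under hypotheses on the reduction \cite{Sak24}. The finite coefficients in these local-global principles are $\zmod m{n-1}$, or become so over an extension of degree prime to $m$. On the other hand, Colliot-Th\'el\`ene, Parimala and Suresh \cite{CPS16} found a finite module for which the principle fails in degree two. The obstruction for torsors under tori was computed in \cite{CH+}.

\subsection{Results}

Let $A$ be a torsion Galois module over a field $E$, and let $q\ge1$. We write $I^q(E,A)$ for the quotient of $H^q(E,A)$ by the subgroup generated by the classes
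\[\cores_{E'/E}\bigl((a)\cup\beta\bigr),\qquad a\in E'^\times,\quad \beta\in H^{q-1}(E',A(-1)),\]
with $E'/E$ finite and separable. Let $\mX$ be a regular projective $T$-curve with function field $F$ and reduced closed fiber $X$. Let $\Omega_\mX$ be the set of valuations given by its codimension one points. For $P\in X$, let $F_P$ be the fraction field of $\widehat{\mc O}_{\mX,P}$. Our main result is the following.

\begin{thm*}[\ref{main}]
Let $D\supseteq X$ be a strict normal crossings divisor on $\mX$. Let $A$ be a Galois module over $F$ whose elements have finite order not divisible by $\cha(k)$. Suppose that $A$ is unramified outside $D$ and tamely ramified along $D$. Then for every $n>1$ there is an exact sequence
\[\prod_\eta I^{n-1}(F_\eta,A)\to\prod_P I^{n-1}(F_P,A)\to H^n(F,A)\to\prod_{v\in\Omega_\mX}H^n(F_v,A),\]
where $\eta$ runs over the generic points of $X$ and $P$ over the points where two components of $X$ meet.
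\end{thm*}

If $\cha(k)=0$, then after a choice of model this computes the obstruction for every commutative algebraic group over $F$ (Remark~\ref{alg groups}). If $A$ is unramified on $\mX$, the fields $F_\eta$ and $F_P$ can be replaced by the residue fields of $\eta$ and $P$. The Bloch--Kato conjecture gives $I^{n-1}(E,\zmod m{n-1})=0$, which recovers the known principle. The groups $I^{n-1}$ vanish much more often than that, and we obtain the next two theorems. In them $\mX$ is any regular projective model, and $\vcd_2(k)=\cd_2(k(\sqrt{-1}))$.

\begin{thm*}[\ref{twists}]
Let $n>1$, let $r$ be any integer, and let $m$ be not divisible by $\cha(k)$. Let $2^s$ be the largest power of $2$ dividing $m$. Then
\[H^n(F,\zmod mr)\to\prod_{v\in\Omega_\mX}H^n(F_v,\zmod mr)\]
is injective, except possibly when all of the following hold: $r\equiv n\pmod 2$; the extension $F(\mu_{2^s})/F$ is not cyclic; and $\vcd_2(k)\ge n$. The kernel is always killed by $2$.
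\end{thm*}

Thus every twist is allowed if $8\nmid m$, or $\cha(k)>0$, or $\sqrt{-1}\in F$.

\begin{thm*}[\ref{Gm}]
Let $K$ be equicharacteristic and let $n>2$. Then
\[H^n(F,\Gm)\to\prod_{v\in\Omega_\mX}H^n(F_v,\Gm)\]
is injective, except possibly when all of the following hold: $n$ is odd; the extension $F(\mu_{2^\infty})/F$ is not procyclic; and $\vcd_2(k)\ge n$. The kernel is always killed by $2$.
\end{thm*}

The case $n=2$ is the known principle for the Brauer group \cite[Theorem~4.3]{CPS12}. The theorem answers the question about $\Gm$ in \cite[Remark~3.3.7]{HHK14}, with $\sqrt{-1}$ in place of all roots of unity. If $k$ is a number field or a local field, no roots of unity are needed.

We also show that restrictions of this kind are necessary.
\begin{itemize}
\item For every even $r$ and every $m$ divisible by $8$, the principle for $H^2(F,\zmod mr)$ fails for a curve over $\Q_2((t))$ (Proposition~\ref{wang}).
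\item For every $n>1$, it fails in degree $n$ for a finite module defined over a residue field $k$ with $\cd(k)=n$ (Proposition~\ref{all degrees}). It holds for all such modules if $\cd(k)<n$.
\item In mixed characteristic $(0,p)$ with $p$ odd, the principle with respect to $\Omega_\mX$ can fail for $\zmod pr$ whenever $r\not\equiv n-1\pmod{p-1}$. For each $n>2$ it fails for $\Gm$ on some regular curve of mixed characteristic (Theorem~\ref{wild}).
\end{itemize}
One point is not settled here. In the exceptional case of the two theorems above with $n>2$, we identify the obstruction in terms of the cohomology of residue fields, but we do not decide whether it can be non-zero. See Remark~\ref{remaining}.

\subsection{Methods and structure of the manuscript}

Section~\ref{sec dec} studies the groups $I^q$ over an arbitrary field. The classes that we factor out are the $R$-trivial classes in the sense of De~Clercq \cite[Section~5]{DC}, who also studies their relation to cohomological dimension. Our criterion for $I^q$ to vanish combines the Bloch--Kato conjecture with the flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CS77,CS87}, to whom the case $q=1$ is essentially due. Related generation results for Brauer groups and for Tate twists go back to Merkurjev \cite{Mer} and Kahn \cite{Kahn}.

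Section~\ref{sec curves} proves the theorems stated above. We start from the Mayer--Vietoris sequence of \cite{HHK14}. The main step is Proposition~\ref{two branches}, which determines exactly which pairs of classes on the two branches at a node $P$ come from $F_P$. The shape of the resulting formula is modeled on the one for tori in \cite{CH+}. Section~\ref{sec examples} contains the counterexamples.

\section{Decomposable classes in Galois cohomology}\label{sec dec}

Fix $p$, equal to $1$ or to a prime number. In this section fields have characteristic $0$ or $p$, and the integers $m$ and primes $\ell$ are prime to $p$. A \emph{module} is a discrete module all of whose elements have finite order prime to $p$. When $p=1$, a pro-$p$ group is trivial. We write $\Gal(E)$ for the absolute Galois group of $E$, and $(a)$ for the Kummer class of $a\in E^\times$. For residue maps and their compatibility with cup products and corestriction, see \cite[Part~I, Sections~7--8]{GMS}.

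\subsection{The groups $I^q$}

It is convenient to work with profinite groups $\Pi$ that act continuously on the roots of unity of order prime to $p$, so that Tate twists are defined. Homomorphisms between such groups are assumed to respect these actions.

\begin{defn}
Let $A$ be a $\Pi$-module and let $q\ge1$. The group $\Dec^q(\Pi,A)\subseteq H^q(\Pi,A)$ of \emph{decomposable} classes is generated by the classes
\[\cores_U^\Pi(\tau\cup\beta),\qquad \tau\in H^1(U,\mu_m),\quad\beta\in H^{q-1}(U,A[m](-1)),\]
for all $m$ and all open subgroups $U\subseteq\Pi$. We put $I^q(\Pi,A)=H^q(\Pi,A)/\Dec^q(\Pi,A)$.
\end{defn}

For $\Pi=\Gal(E)$ we write $E$ in place of $\Pi$. By Kummer theory, this agrees with the definition in the introduction. Corestrictions and homomorphisms of modules preserve decomposable classes.

\begin{lem}\label{pullback}
Let $\phi:\Pi'\to\Pi$ be a continuous homomorphism and let $A$ be a $\Pi$-module. Then $\phi^*$ preserves decomposable classes. If $\phi$ is surjective with pro-$p$ kernel, then $\phi^*$ is bijective on $H^q$, on $\Dec^q$ and on $I^q$.
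\end{lem}

\begin{proof}
The first assertion follows from the double coset formula. For the second, let $N=\ker\phi$, let $U'\subseteq\Pi'$ be open, and put $U=\phi(U')$. Since $N\cap U'$ is pro-$p$, inflation $H^*(U,B)\to H^*(U',B)$ is bijective for every $\Pi$-module $B$. Hence every generator of $\Dec^q(\Pi',A)$ has the form
\[\cores_{U'}^{\Pi'}\phi^*(\tau\cup\beta)=[U'N:U']\cdot\phi^*\cores_U^\Pi(\tau\cup\beta).\qedhere\]
\end{proof}

\begin{lem}\label{invariance}
Let $A$ be a module over a field $\kappa$ of characteristic exponent $p$.
\begin{enumerate}
\item[(a)] If $E$ is a complete discretely valued field with residue field $\kappa$, then inflation $I^q(\kappa,A)\to I^q(E,A)$ is bijective.
\item[(b)] The map $I^q(\kappa,A)\to I^q(\kappa(x),A)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\pi$ is a uniformizer, then $H^q(E,A)=H^q(\kappa,A)\oplus(\pi)\cup H^{q-1}(\kappa,A(-1))$. This gives surjectivity. By Lemma~\ref{pullback} we may replace $\Gal(E)$ by its tame quotient. A compatible system of roots of $\pi$ defines a section of the map from this quotient to $\Gal(\kappa)$. Pulling back along the section gives a left inverse to inflation on $I^q$.

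(b) A class with no residues on $\mathbb A^1_\kappa$ is constant \cite[Part~I, Theorem~9.2]{GMS}. So it suffices to realize a given $\beta\in H^{q-1}(\kappa(y),A(-1))$, at a closed point $y$, as the only residue on $\mathbb A^1_\kappa$ of a decomposable class. Let $\kappa'$ be the separable closure of $\kappa$ in $\kappa(y)$. Then $\beta$ is defined over $\kappa'$. If $f\in\kappa'[x]$ is the minimal polynomial of $x(y)$, the class $\cores_{\kappa'(x)/\kappa(x)}((f)\cup\beta)$ is as required.
\end{proof}

\subsection{Criteria for decomposability}

We use the Bloch--Kato conjecture, proved by Rost and Voevodsky \cite{Voe}, in the following form. For every field $E$ and every $q\ge1$, the group $H^q(E,\zmod mq)$ is generated by products $(a_1)\cup\dots\cup(a_q)$. Consequently $H^q(E,\Q_\ell/\Z_\ell(q))$ is divisible.

\begin{defn}
A module $A$ over $E$ is \emph{$q$-cyclic} if, for each prime $\ell$ and each finite $\ell$-primary submodule $M\subseteq A(-q)$, the image of $\Gal(E)$ in $\Aut(M)$ has cyclic Sylow $\ell$-subgroups.
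\end{defn}

This property is preserved by field extensions.

\begin{prop}\label{cyclic}
If $A$ is $q$-cyclic over $E$, then $I^q(E,A)=0$.
\end{prop}

\begin{proof}
We may assume that $A=M(q)$, with $M$ finite and killed by a power $m$ of $\ell$. Corestriction from an extension of degree prime to $\ell$ is surjective. So we may also assume that $\Gal(E)$ acts on $M$ through a finite cyclic group $G$.

Choose a permutation $G$-lattice $P$ with a map $P\to M$ such that $P^H\to M^H$ is surjective for all subgroups $H\subseteq G$. Its kernel $S$ satisfies $H^1(H,S)=0$ for all $H$. Since $G$ is cyclic, a theorem of Endo and Miyata (\cite[Theorem~1.5]{EM}; see also \cite[Section~1]{CS77}) shows that $S$ is a direct summand of a permutation lattice.

Put $V=P[1/\ell]$, so that $mP\subseteq S\subseteq P\subseteq V$ and $V/S=S\otimes\Q_\ell/\Z_\ell$. By Shapiro's Lemma and Bloch--Kato, $H^q(E,(V/S)(q))$ is divisible. Its coboundary in $H^{q+1}(E,(S/mP)(q))$ is killed by $m$, and is therefore zero. Hence the composition
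\[H^{q+1}(E,(S/mP)(q))\to H^{q+1}(E,(P/mP)(q))\to H^{q+1}(E,(V/mP)(q))\]
is injective. So the first map is injective, which means that $H^q(E,(P/mP)(q))\to H^q(E,A)$ is surjective. By Shapiro's Lemma and Bloch--Kato again, the source of this map is generated by corestrictions of products of Kummer classes. These are decomposable.
\end{proof}

Write $\vcd_\ell(E)=\cd_\ell(E(\sqrt{-1}))$.

\begin{prop}\label{vcd}
If $A$ is $\ell$-primary and $\vcd_\ell(E)\le q$, then $I^q(E,A)=0$.
\end{prop}

\begin{proof}
We may take $A$ finite. Let $L/E$ be a finite Galois extension that splits $A(-q)$. Define $B$ by the exact sequence
\[0\to B\to\bigoplus_H\Ind_{L^H/E}A\to A\to0,\]
where $H$ runs over the cyclic subgroups of $\Gal(L/E)$ and the last map is the sum of the traces. Every real closure of $E$ contains a copy of some $L^H$, so the sequence splits over it.

In degrees greater than $\vcd_\ell(E)$, a class with $\ell$-primary coefficients vanishes if it vanishes over all real closures of $E$. For $\ell=2$ this is a theorem of Scheiderer \cite[Section~9]{Sch}; for odd $\ell$ the cohomology in these degrees is zero. Thus the coboundary $H^q(E,A)\to H^{q+1}(E,B)$ vanishes, and $H^q(E,A)$ is generated by corestrictions from the fields $L^H$. Proposition~\ref{cyclic} applies over each of these fields.
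\end{proof}

\section{Curves over complete discrete valuation rings}\label{sec curves}

We keep the notation $T,K,k,\mX,X,F$ of the introduction, and we take $p$ to be the characteristic exponent of $k$. Modules are as in Section~\ref{sec dec}. Following \cite{HHK14}, we write
\[\Sha^n_{\mX,X}(F,A)\subseteq\Sha^n(F,A)\subseteq\Sha^n_\mX(F,A)\]
for the groups of classes in $H^n(F,A)$ that vanish, respectively, over $F_P$ for all $P\in X$, over $F_v$ for all discrete valuations $v$, and over $F_v$ for all $v\in\Omega_\mX$. The first inclusion holds because each $F_v$ contains some $F_P$ \cite[Proposition~7.4]{HHK15}.

Let $D$ be a strict normal crossings divisor on $\mX$, possibly empty. We call a module over $F$ \emph{tame on $(\mX,D)$} if it is unramified on $\mX\smallsetminus D$ and tamely ramified at the generic points of $D$.

\subsection{Cohomology at a closed point}\label{sec local}

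Let $R$ be a complete regular local ring of dimension two, with regular parameters $x,y$, fraction field $E$, and residue field $\kappa$ of characteristic exponent $p$. Let $E_x$ and $E_y$ be the completions of $E$ at $(x)$ and $(y)$. The ring $S=R[1/xy]$ is a Dedekind domain. Put
\[\widetilde S=\bigcup_m R^{\rm sh}[x^{\pm1/m},y^{\pm1/m}],\qquad\Pi=\Gal(\widetilde S/S).\]
Thus $\Pi$ is an extension of $\Gal(\kappa)$ by $\prod_{\ell\ne p}\Z_\ell(1)^2$. By Abhyankar's Lemma \cite[XIII, Section~5]{SGA1}, a module over $E$ that is unramified on $S$ and tamely ramified at $(x)$ and $(y)$ is a $\Pi$-module.

\begin{lem}\label{branch iso}
The map $\Gal(E_x)\to\Pi$ is surjective with pro-$p$ kernel. For every $\Pi$-module $B$ and every $i\ge0$, the maps
\[H^i(\Pi,B)\to H^i_{\text{\rm\'et}}(S,B)\to H^i(E_x,B)\]
are isomorphisms. The same holds for $E_y$.
\end{lem}

\begin{proof}
The field $E_x$ is henselian for a rank two valuation with residue field $\kappa$, and the values of $x$ and $y$ form a basis of the value group. Its maximal tame extension is therefore generated by $\widetilde S$ and has group $\Pi$. This proves the first assertion, and shows that the composition of the two maps is bijective.

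The ring $R_m=R^{\rm sh}[x^{1/m},y^{1/m}]$ is regular and strictly henselian. By absolute purity \cite[Section~8]{Fuj}, the cohomology of $R_m[1/xy]$ with coefficients in $\Z/\ell\Z$ is generated as a ring by the Kummer classes of $x^{1/m}$ and $y^{1/m}$. These classes die over $\widetilde S$. By d\'evissage, $H^i_{\text{\rm\'et}}(\widetilde S,B)=0$ for $i>0$. So the first map is bijective, by the Hochschild--Serre spectral sequence.
\end{proof}

We use the lemma to regard $H^i(\Pi,B)$ as a subgroup of $H^i(E,B)$. By the localization sequence for $S$, it consists of the classes that have no residue at the maximal ideals of $S$.

\begin{prop}\label{local I}
For every $\Pi$-module $A$ and every $q\ge1$, the maps
\[I^q(\Pi,A)\to I^q(E,A)\to I^q(E_x,A)\]
are isomorphisms, and likewise for $E_y$. If $A$ is a $\Gal(\kappa)$-module, then inflation identifies these groups with $I^q(\kappa,A)$.
\end{prop}

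\begin{proof}
The composition is bijective by Lemmas~\ref{pullback} and~\ref{branch iso}. Given the first assertion, the last one follows by applying Lemma~\ref{invariance}(a) twice to $E_x$. So we must show that $H^q(E,A)=H^q(\Pi,A)+\Dec^q(E,A)$. Let $\mathfrak p$ be a maximal ideal of $S$ and let $\beta\in H^{q-1}(\kappa(\mathfrak p),A[m](-1))$. It suffices to find a decomposable class with residue $\beta$ at $\mathfrak p$ and with no other residue on $S$.

Choose a prime $\widetilde{\mathfrak p}$ of $\widetilde S$ over $\mathfrak p$, with decomposition group $\Pi_{\mathfrak p}\subseteq\Pi$. The field $\kappa(\mathfrak p)$ is complete for a discrete valuation. Its residue field is finite over $\kappa$, and $x$ has positive value in it. The extension $\kappa(\widetilde{\mathfrak p})$ contains the maximal unramified extension of $\kappa(\mathfrak p)$ and all roots of $x$ of order prime to $p$. So it contains the maximal tame extension. Hence $\Gal(\kappa(\mathfrak p))\to\Pi_{\mathfrak p}$ has pro-$p$ kernel, and $\beta$ is inflated from $\Pi_{\mathfrak p}$. Since $\Pi_{\mathfrak p}$ is the intersection of the open subgroups of $\Pi$ containing it, $\beta$ extends to a class $\widetilde\beta\in H^{q-1}(U,A[m](-1))$ on one such subgroup $U$.

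The ring $S'=\widetilde S^U$ is finite \'etale over $S$; let $E'$ be its fraction field. The prime $\mathfrak p'=\widetilde{\mathfrak p}\cap S'$ has the same residue field as $\mathfrak p$. Lemma~\ref{branch iso}, applied to $\Ind_U^\Pi\mu_m$, shows that $H^2_{\text{\rm\'et}}(S',\mu_m)\to H^2(E',\mu_m)$ is injective. By the Kummer sequence, $\Pic(S')/m=0$. So there is an $a\in E'^\times$ whose divisor on $S'$ is congruent to $\mathfrak p'$ modulo $m$. The class $\cores_{E'/E}((a)\cup\widetilde\beta)$ has the required residues.
\end{proof}

Proposition~\ref{local I} gives surjections from $H^q(E_x,A)$ and from $H^q(E_y,A)$ onto $I^q(E,A)$. We denote both by $\alpha\mapsto[\alpha]$.

\begin{prop}\label{two branches}
For every $\Pi$-module $A$ and every $q\ge1$, the sequence
\[H^q(E,A)\to H^q(E_x,A)\times H^q(E_y,A)\to I^q(E,A)\to0\]
is exact, where the second map is $(\alpha,\alpha')\mapsto[\alpha]-[\alpha']$.
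\end{prop}

\begin{proof}
By construction the sequence is a complex and the second map is surjective. Identify both factors of the middle term with $H^q(\Pi,A)$. The kernel of the second map then consists of the pairs with $\alpha-\alpha'\in\Dec^q(\Pi,A)$. The diagonal comes from $H^q(E,A)$. So it suffices to lift a pair $(\cores_U^\Pi(\tau\cup\beta),0)$, with $\tau\in H^1(U,\mu_m)$ and $\beta\in H^{q-1}(U,A[m](-1))$.

Let $E'/E$ be the extension that corresponds to $U$. Both $\Gal(E_x)$ and $\Gal(E_y)$ surject onto $\Pi$. Hence $E'\otimes_EE_x$ and $E'\otimes_EE_y$ are fields, namely the completions of $E'$ at two inequivalent discrete valuations. By weak approximation and Hensel's Lemma, there is an $a\in E'^\times$ whose Kummer class is $\tau$ over the first field and zero over the second. Then $\cores_{E'/E}((a)\cup\beta)$ is the desired lift.
\end{proof}

\subsection{Points and discrete valuations}

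\begin{prop}\label{shas agree}
If $A$ is tame on $(\mX,D)$ and $n\ge1$, then
\[\Sha^n_{\mX,X}(F,A)=\Sha^n(F,A)=\Sha^n_\mX(F,A).\]
\end{prop}

\begin{proof}
Let $\alpha\in\Sha^n_\mX(F,A)$. The generic points $\eta$ of $X$ have codimension one, so $\alpha$ vanishes over each $F_\eta$. Let $P$ be a closed point. Choose regular parameters $x,y\in\mc O_{\mX,P}$ such that $D$ is contained in $xy=0$ near $P$. All residues of $\alpha$ on the Dedekind domain $\mc O_{\mX,P}[1/xy]$ vanish, so $\alpha$ extends over this ring. Hence $\alpha_{F_P}$ comes from $H^n_{\text{\rm\'et}}(\widehat{\mc O}_{\mX,P}[1/xy],A)$. By Lemma~\ref{branch iso}, this group injects into $H^n((F_P)_x,A)$. The field $(F_P)_x$ contains the completion of $F$ at the codimension one point $(x)$, over which $\alpha$ vanishes. Thus $\alpha_{F_P}=0$.
\end{proof}

\subsection{The obstruction to the local-global principle}

Assume now that $D\supseteq X$. Let $\mc C$ be the set of generic points of $X$. Let $\mc N$ be the set of \emph{nodes}, i.e.\ the points that lie on two components of $X$. If a closed point $P$ lies on the component with generic point $\eta$, that component defines a branch $\wp$ at $P$. The completion $F_\wp$ of $F_P$ at $\wp$ contains $F_\eta$. For $A$ tame on $(\mX,D)$, Proposition~\ref{local I} gives a specialization map
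\[s_{\eta,P}:I^q(F_\eta,A)\to I^q(F_\wp,A)\cong I^q(F_P,A).\]
For each $P\in\mc N$, fix an ordering $l(P),r(P)\in\mc C$ of the two components through $P$.

We recall what we need from patching. Let $\mc P\supseteq\mc N$ be a non-empty finite set of closed points of $X$. Let $\mc U$ be the set of components of $X\smallsetminus\mc P$, and let $\mc B$ be the set of branches at the points of $\mc P$. For $U\in\mc U$, take the ring of functions on $\mX$ that are regular along $U$, and complete it with respect to a uniformizer of $T$. The fraction field $F_U$ of this completion is contained in $F_P$ for all $P\in U$. By \cite[Theorem~3.1.3]{HHK14}, there is an exact sequence
\begin{equation}\label{MV}
\prod_{\xi\in\mc P\sqcup\mc U}H^q(F_\xi,A)\to\prod_{\wp\in\mc B}H^q(F_\wp,A)\to H^{q+1}(F,A)\to\prod_{\xi\in\mc P\sqcup\mc U}H^{q+1}(F_\xi,A).
\end{equation}
It is part of the cohomology sequence of
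\begin{equation}\label{ses}
0\to A\to\prod_{\xi\in\mc P\sqcup\mc U}A(F_\xi\otimes_FF^{\rm sep})\to\prod_{\wp\in\mc B}A(F_\wp\otimes_FF^{\rm sep})\to0.
\end{equation}
This is stated there for finite modules, and it extends to all modules by direct limits.

Next, let $U$ shrink to its generic point $\eta$. The direct limit of the fields $F_U$ is a henselian discretely valued field with completion $F_\eta$ \cite[Lemma~3.2.1]{HHK14}. It therefore has the same absolute Galois group as $F_\eta$, and so
\begin{equation}\label{limit}
\varinjlim_UH^i(F_U,A)=H^i(F_\eta,A)\quad\text{for all }i.
\end{equation}

\begin{thm}\label{main}
Let $A$ be tame on $(\mX,D)$, where $D\supseteq X$, and let $n>1$. Then there is an exact sequence
\[\prod_{\eta\in\mc C}I^{n-1}(F_\eta,A)\xrightarrow{\ \sigma\ }\prod_{P\in\mc N}I^{n-1}(F_P,A)\xrightarrow{\ \delta\ }H^n(F,A)\to\prod_{v\in\Omega_\mX}H^n(F_v,A),\]
where $\sigma(\alpha)_P=s_{l(P),P}(\alpha_{l(P)})-s_{r(P),P}(\alpha_{r(P)})$.
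\end{thm}

\begin{proof}
Put $q=n-1$ and choose $\mc P$ as above. For $P\in\mc P$, consider the cokernel of $H^q(F_P,A)\to\prod_\wp H^q(F_\wp,A)$, where $\wp$ runs over the branches at $P$. If $P\notin\mc N$, there is one branch, and the cokernel is zero by Lemma~\ref{branch iso}. If $P\in\mc N$, the cokernel is $I^q(F_P,A)$ by Proposition~\ref{two branches}. So \eqref{MV} yields an exact sequence
\begin{equation}\label{reduced}
\prod_{U\in\mc U}H^q(F_U,A)\to\prod_{P\in\mc N}I^q(F_P,A)\xrightarrow{\ \delta\ }H^n(F,A)\to\prod_{\xi\in\mc P\sqcup\mc U}H^n(F_\xi,A).
\end{equation}
Up to sign, its first map is the restriction to $\prod_\eta I^q(F_\eta,A)$ followed by $\sigma$.

The map $\delta$ does not depend on $\mc P$. Indeed, if $\mc P\subseteq\mc P'$, there is a morphism from the sequence \eqref{ses} for $\mc P$ to the one for $\mc P'$. It is the identity on $A$. On the middle terms it is induced by the inclusions of fields, and on the last terms it is extension by zero at the new branches. So the two coboundary maps are compatible.

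Now let $\mc P$ grow. By \eqref{limit}, the union of the images of the first maps in \eqref{reduced} is the image of $\sigma$. Hence this image is $\ker\delta$. The image of $\delta$ lies in $\Sha^n_{\mX,X}(F,A)$, since $F_U\subseteq F_P$ for $P\in U$. Conversely, by \eqref{limit}, a class in $\Sha^n_{\mX,X}(F,A)$ vanishes over all the fields $F_U$ once $\mc P$ is large enough. So it is in the image of $\delta$. Proposition~\ref{shas agree} completes the proof.
\end{proof}

\begin{cor}\label{vanishing}
Let $A$ be tame on $(\mX,D)$, where $D\supseteq X$, and let $n>1$. Then $\Sha^n_\mX(F,A)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is irreducible;
\item[(ii)] $A$ is $(n-1)$-cyclic over $F_P$ for every node $P$;
\item[(iii)] $A$ is $\ell$-primary and unramified on $\mX$, and $\vcd_\ell(k)<n$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i) there are no nodes. In case (ii), the groups $I^{n-1}(F_P,A)$ vanish by Proposition~\ref{cyclic}. In case (iii), they equal $I^{n-1}(\kappa(P),A)$ by Proposition~\ref{local I}, and these vanish by Proposition~\ref{vcd}.
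\end{proof}

For the set of all discrete valuations, we also obtain results with no hypothesis on ramification.

\begin{cor}\label{any module}
Let $A$ be any finite module over $F$ of order prime to $p$, and let $n>1$.
\begin{enumerate}
\item[(a)] If $A$ is $(n-1)$-cyclic, then $\Sha^n(F,A)=0$.
\item[(b)] If $k$ is separably closed, real closed, finite or local, then $\Sha^n(F,A)$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $A$ is $\ell$-primary. Restriction to an extension of degree prime to $\ell$ is injective and preserves $\Sha^n$. So we may assume that $\Gal(F)$ acts on $A$ through an $\ell$-group. By resolution of singularities \cite{Lip75,Lip78}, $A$ is then tame on some $(\mX,D)$ with $D\supseteq X$. Part (a) follows from Corollary~\ref{vanishing}(ii).

In (b), finite modules over finite extensions of $k$ have finite cohomology groups. By the Hochschild--Serre spectral sequence, the same holds for the group $\Pi$ attached to a node. So the second term in Theorem~\ref{main} is finite, by Proposition~\ref{local I}.
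\end{proof}

\begin{rem}\label{alg groups}
Suppose that $\cha(k)=0$, and let $G$ be a commutative algebraic group over $F$. Its group of geometric points is uniquely divisible modulo torsion. Thus $H^n(E,G)=H^n(E,G_{\rm tors})$ for all $E\supseteq F$ and all $n>1$. Spreading out $G$ shows that $G_{\rm tors}$ is unramified on a dense open subset of a model. It is therefore tame on a suitable $(\mX,D)$, and Theorem~\ref{main} computes $\Sha^n(F,G)$ for all $n>1$.
\end{rem}

\subsection{Local-global principles for Tate twists and for $\Gm$}

Here $\mX$ is an arbitrary regular projective model of $F$.

\begin{thm}\label{twists}
Let $n>1$, let $r\in\Z$, and let $m$ be prime to $p$. Let $2^s$ be the largest power of $2$ dividing $m$. Then $\Sha^n_\mX(F,\zmod mr)$ is killed by $2$. It is zero unless $r\equiv n\pmod2$, the extension $F(\mu_{2^s})/F$ is not cyclic, and $\vcd_2(k)\ge n$.

The same holds for $\bigoplus_{\ell\ne p}\Q_\ell/\Z_\ell(r)$. In that case the second condition is replaced by the condition that $p\neq2$ and $F(\mu_{2^\infty})/F$ is not procyclic.
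\end{thm}

\begin{proof}
Let $A$ be the $\ell$-primary part of one of these modules. It is tame on $(\mX,\emptyset)$ for every regular model. By Proposition~\ref{shas agree}, the group $\Sha^n_\mX(F,A)$ equals $\Sha^n(F,A)$, and so it does not depend on the model. We may therefore assume that $X$ has strict normal crossings, and take $D=X$.

The group $\Gal(F)$ acts on $A(1-n)$ through the $(r+1-n)$-th power of the cyclotomic character. The group $(\Z/\ell^j\Z)^\times$ is cyclic for odd $\ell$. In $(\Z/2^j\Z)^\times$, the elements congruent to $1$ modulo $4$ form a cyclic group that contains all squares. So $A$ is $(n-1)$-cyclic unless $\ell=2$, the exponent $r+1-n$ is odd, and the cyclotomic extension in the statement is not (pro)cyclic. The vanishing assertions now follow from Corollary~\ref{vanishing}(ii) and (iii).

In all cases $A$ is $(n-1)$-cyclic over $F_P(\sqrt{-1})$. By restriction and corestriction, $I^{n-1}(F_P,A)$ is killed by $2$. Hence so is $\Sha^n_\mX(F,A)$, by Theorem~\ref{main}.
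\end{proof}

If $p$ is an odd prime, then $F$ contains $\F_p$ or $\Q_p$, and $F(\mu_{2^s})/F$ is cyclic. So the exceptional case occurs only when $\cha(k)=0$.

\begin{thm}\label{Gm}
Let $K$ be equicharacteristic and let $n>2$. Then $\Sha^n_\mX(F,\Gm)$ is killed by $2$. It is zero unless $n$ is odd, $F(\mu_{2^\infty})/F$ is not procyclic, and $\vcd_2(k)\ge n$. In mixed characteristic the same holds for the prime-to-$p$ part of $\Sha^n_\mX(F,\Gm)$.
\end{thm}

\begin{proof}
Put $\mu=\bigoplus_{\ell\ne p}\Q_\ell/\Z_\ell(1)$. For every field $E\supseteq F$ and every $\ell\ne p$, the group $(E^{\rm sep})^\times/\mu$ is uniquely $\ell$-divisible. So $H^n(E,\mu)$ is the prime-to-$p$ part of the torsion group $H^n(E,\Gm)$. If $\cha(E)=p$, the $p$-primary part vanishes for $n>2$, because $\cd_p(E)\le1$ \cite[I.3.2 and II.2.2]{Serre}. Now apply Theorem~\ref{twists}.
\end{proof}

\section{Applications to counterexamples}\label{sec examples}

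\subsection{Relation to prior results}

The finite module in the counterexample of \cite{CPS16} is ramified, and the failure there is in degree two. In \cite{CH+}, counterexamples for torsors under tori over $T$ are obtained from loops in the closed fiber. We use such loops as well, to treat Tate twists and higher degrees. The field-theoretic input to Proposition~\ref{wang} is the counterexample of Wang \cite{Wang}, in a twisted form.

The examples in Section~\ref{sec wild} have a different source. A regular ring of mixed characteristic can become singular when $\mu_p$ is adjoined. Feld \cite{Feld} used this to disprove Gersten injectivity for $K$-theory with finite coefficients.

\subsection{Totally degenerate curves}

Let $A$ be a module over $k$. It extends to a locally constant sheaf on $\Spec T$, and so defines a module over $F$ that is unramified on $\mX$.

\begin{cor}\label{degenerate}
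Suppose that $X$ has strict normal crossings, that its components are isomorphic to $\mathbb P^1_k$, and that its nodes are $k$-rational. Let $\Gamma$ be its dual graph. Then for every $n>1$,
\[\Sha^n(F,A)\cong H^1\bigl(\Gamma,I^{n-1}(k,A)\bigr).\]
\end{cor}

\begin{proof}
The map $I^{n-1}(k,A)\to I^{n-1}(F_\eta,A)$ is surjective by Lemma~\ref{invariance}. The map $I^{n-1}(k,A)\to I^{n-1}(F_P,A)$ is bijective by Proposition~\ref{local I}. These maps are compatible with $s_{\eta,P}$. So the cokernel of $\sigma$ is the cokernel of the coboundary map of $\Gamma$ with coefficients in $I^{n-1}(k,A)$.
\end{proof}

For a field $k$ of characteristic zero, let $F^k$ be the function field of the plane cubic
\[xyz=t(x^3+y^3+z^3)\]
over $k[[t]]$. This is a regular model whose closed fiber is a triangle. Therefore
\begin{equation}\label{triangle}
\Sha^n(F^k,A)\cong I^{n-1}(k,A)\quad\text{for all }n>1.
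\end{equation}

\begin{prop}\label{wang}
If $k=\Q_2$, $r$ is even and $8\mid m$, then $\Sha^2(F^k,\zmod mr)\ne0$.
\end{prop}

\begin{proof}
We may assume that $m$ is a power of $2$. For $\alpha\in H^1(k,\zmod mr)$, let $\bar\alpha\in H^1(k,\Z/2\Z)$ be its reduction. We claim that $(2)\cup\bar\alpha=0$ if $\alpha$ is decomposable. It suffices to consider $\alpha=\cores_{k'/k}((a)\cup\beta)$ with $\beta\in H^0(k',\zmod m{r-1})$. If $\beta$ does not generate $\zmod m{r-1}$, then $\bar\alpha=0$. If it does, then $\mu_8\subseteq k'$, because $r-1$ is odd. In that case $2$ is a square in $k'$, and the claim follows from the projection formula.

By local duality, the group of reductions $\bar\alpha$ is the orthogonal complement of the kernel of $H^1(k,\Z/2\Z)\to H^1(k,\zmod m{1-r})$. This kernel is the coboundary of $H^0(k,\Z/\tfrac m2\Z(1-r))$. The latter group has order two, and its coboundary is generated by $(-1)$. Over $\Q_2$ we have $(-1)\cup(5)=0$ and $(2)\cup(5)\ne0$. So some $\alpha$ has $\bar\alpha=(5)$, and this $\alpha$ is not decomposable. Now use \eqref{triangle}.
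\end{proof}

The next result shows that the bound in Corollary~\ref{vanishing}(iii) is sharp for every $n$ and $\ell$.

\begin{prop}\label{all degrees}
Let $n>1$, let $\ell$ be a prime, and let $k=\mathbb C((t_1))\cdots((t_n))$. There is a finite $\ell$-primary module $A$ over $k$ with $\Sha^n(F^k,A)\ne0$.
\end{prop}

\begin{proof}
We have $\Gal(k)\cong\widehat\Z^n$, and we may ignore Tate twists. Let $G$ be the quotient $(\Z/\ell\Z)^n$ of $\Gal(k)$. Put $\Lambda=\Z/\ell^n\Z$, let $B$ be the kernel of the augmentation $\Lambda[G]\to\Lambda$, and let $A=\Hom(B,\Lambda)$. Let $\theta\in H^1(k,B)$ be the coboundary of $\ell^{n-1}\in\Lambda$. For a subgroup $G'\subseteq G$, the augmentation maps $\Lambda[G]^{G'}$ onto $|G'|\Lambda$. So $\theta\ne0$, but $\theta$ vanishes on every closed subgroup of $\Gal(k)$ that does not surject onto $G$.

Let $U\cong\widehat\Z^n$ be an open subgroup, and let $\tau:U\to\widehat\Z$ be a coordinate projection. Its kernel has rank $n-1$, so $\theta$ vanishes on it. Thus $\theta|_U$ is inflated along $\tau$. Since $\widehat\Z$ has cohomological dimension one, $\theta|_U\cup\tau=0$. By linearity, $\theta|_U$ annihilates all Kummer classes. By the projection formula, $\theta\cup\Dec^{n-1}(k,A)=0$.

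By Poincar\'e duality for $\widehat\Z^n$, the pairing $H^1(k,B)\times H^{n-1}(k,A)\to H^n(k,\Lambda)\cong\Lambda$ is perfect. Hence $I^{n-1}(k,A)\ne0$, and \eqref{triangle} applies.
\end{proof}

\begin{rem}\label{remaining}
Fix $n>2$, $m$ and $r$. By Theorem~\ref{main} and \eqref{triangle}, the principle for $H^n(F,\zmod mr)$ holds for all $F$ of residue characteristic zero if and only if $I^{n-1}(k,\zmod mr)=0$ for all fields $k$ of characteristic zero. We do not decide this when $8\mid m$ and $r\equiv n\pmod 2$. The situation for $\Gm$ in odd degree is similar. For example, \eqref{triangle} identifies $\Sha^3(F^k,\Gm)$ with the quotient of $\Br(k)$ by the subgroup generated by corestrictions of cyclic algebras.
\end{rem}

\subsection{Torsion at the residue characteristic}\label{sec wild}

Finally we show that Theorem~\ref{twists} does not extend to $m=\cha(k)$, and that the first part of Theorem~\ref{Gm} does not extend to mixed characteristic.

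We use a theorem of Kato \cite[Theorem~3]{Kato82}. Write $H^i_p(E)$ for $H^i(E,\zmod p{i-1})$, which is defined by logarithmic differential forms if $\cha(E)=p$. Let $E$ be a complete discretely valued field with uniformizer $\pi$ and residue field $\kappa$ of characteristic $p$. Lifting characters and units defines maps $\iota:H^i_p(\kappa)\to H^i_p(E)$. The theorem says that the map
\begin{equation}\label{kato}
H^i_p(\kappa)\oplus H^{i-1}_p(\kappa)\to H^i_p(E),\qquad(\alpha,\beta)\mapsto\iota(\alpha)+\iota(\beta)\cup(\pi),
\end{equation}
is injective.

\begin{thm}\label{wild}
Let $p$ be an odd prime and let $n>1$. There is a regular projective curve $\mX$ over a complete discrete valuation ring of mixed characteristic $(0,p)$ such that
\[\Sha^n_\mX(F,\zmod pr)\ne0\quad\text{for all }r\not\equiv n-1\pmod{p-1}.\]
If $n\not\equiv2\pmod{p-1}$, then also $\Sha^n_\mX(F,\Gm)\ne0$.
\end{thm}

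\begin{proof}
\emph{The curve.} Let $k=\overline\F_p((t_1))\cdots((t_{n-1}))$. Let $T$ be a complete discrete valuation ring with uniformizer $p$ and residue field $k$. It contains the ring $W$ of Witt vectors of $\overline\F_p$. We lift each $t_i$ to $T$.

Put $e=p+1$ and $d=(p-1)e$. Choose an irreducible form $g\in\F_p[x,y]$ of degree $d-p$ that is monic in $x$. Let $f\in\Z_p[x,y]$ be a form of degree $d$ that lifts the separable form $\bar f=(x^p-xy^{p-1})g$. Define $\mX\subset\mathbb P^2_T$ by
\[f(x,y)=-pz^d.\]
Its generic fiber is a smooth plane curve. Its closed fiber consists of $d$ distinct lines through $(0:0:1)$. The scheme $\mX$ is smooth over $T$ away from this point, and it is regular at this point because $p$ is a uniformizer. From now on we set $z=1$.

\smallskip
\emph{The class.} Let $C$ be the smooth projective $W$-curve $w^{p-1}=f(x,y)$, where $w$ has weight $e$. Let $C_0$ be its closed fiber. The group $\Delta=\mu_{p-1}$ acts on $C$ by scaling $w$. We claim that every non-trivial character of $\Delta$ occurs in
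\[H^1_{\text{\rm\'et}}(C,\Z/p\Z)=H^1_{\text{\rm\'et}}(C_0,\Z/p\Z).\]

By Artin--Schreier theory, this group is the part of $H^1(C_0,\mc O)$ fixed by Frobenius. The eigenspaces of $H^1(C_0,\mc O)$ for the non-trivial characters are $H^1(\mathbb P^1,\mc O(-je))w^j$ with $1\le j\le p-2$. On such a space Frobenius acts by $hw^j\mapsto h^p\bar f^jw^j$. Use the basis $x^{-a}y^{-b}w^j$, where $a,b\ge1$ and $a+b=je$. The matrix of Frobenius has entries in $\F_p$, and its diagonal entries are the coefficients of $x^{(p-1)a}y^{(p-1)b}$ in $\bar f^j$. Hence its trace is
\[\sum_{(x,y)\in\F_p^2}\bar f(x,y)^j=\sum_{x\in\F_p^\times}x^{dj}=-1.\]
So Frobenius is not nilpotent on this space, and it has a non-zero fixed vector. This proves the claim.

Let $\varpi^{p-1}=-p$. Put $K'=K(\varpi)=K(\mu_p)$ and $F'=FK'$. We identify $\Gal(F'/F)$ with $\Delta$ through its action on $\varpi$. The point $(x:y:\varpi)$ is a $\Delta$-equivariant morphism $\Spec F'\to C$. It identifies $F'$ with an extension of $K'(C)$ of degree dividing $e$, generated by $y$. Let $r\not\equiv n-1\pmod{p-1}$. By the claim, there is a non-zero $\Delta$-invariant element
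\[\chi\in H^1_{\text{\rm\'et}}(C,\Z/p\Z)\otimes\mu_p(K')^{\otimes(r-n+1)}.\]
Since $|\Delta|$ is prime to $p$, the invariant class $\chi\cup(t_1)\cup\dots\cup(t_{n-1})$ over $F'$ descends to a class $\alpha\in H^n(F,\zmod pr)$. Below we use a generator of $\mu_p(K')$ to regard $\chi$ as a character.

\smallskip
\emph{The class is locally trivial.} Let $v\in\Omega_\mX$, and let $v'$ be an extension of $v$ to $F'$. Since $[F':F]$ is prime to $p$, it suffices to show that $\chi$ vanishes over $F'_{v'}$.

Suppose that $v$ comes from a line of the closed fiber. Then $x/y$ reduces at $v$ to an element of $\overline\F_p$. The morphism $\Spec F'_{v'}\to C$ extends to the complete valuation ring, and it sends the closed point to a closed point of $C_0$. There $\chi$ is trivial. So $\chi$ vanishes over $F'_{v'}$, by Hensel's Lemma.

Suppose instead that $v$ comes from a point of the generic fiber. The residue field of $v'$ is then finite over $K$. Compose $v'$ with the valuation of this field, and then with the rank $n-1$ valuation that comes from $k$. This gives a henselian valuation ring of $F'_{v'}$ that contains $W$ and has residue field $\overline\F_p$. Since $C$ is proper, the morphism to $C$ extends to this strictly henselian ring. So again $\chi$ vanishes.

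\smallskip
\emph{The class is non-zero.} We show that $\alpha$ remains non-zero over $F(\mu_{p^j})$ for every $j\ge1$. The field $K_j=K(\mu_{p^j})$ has residue field $k$, and $F(\mu_{p^j})$ has degree prime to $p$ over $K_j(C)$. The completion of $K_j(C)$ along the closed fiber has residue field $k(C_0)$, which is contained in
\[L=\overline\F_p(C_0)((t_1))\cdots((t_{n-1})).\]
The character $\chi$ is non-zero over $\overline\F_p(C_0)$. Applying \eqref{kato} $n-1$ times, we find that $\chi\cup(t_1)\cup\dots\cup(t_{n-1})$ is non-zero in $H^n_p(L)$, and hence in $H^n_p(k(C_0))$. One more application of \eqref{kato} shows that it is non-zero over $K_j(C)$. This proves the first assertion.

Finally, let $n\not\equiv2\pmod{p-1}$ and take $r=1$. By the above, $\alpha$ is non-zero over $F_\infty=F(\mu_{p^\infty})$. The group $H^{n-1}(F_\infty,\mu_{p^\infty})$ is divisible by Bloch--Kato, so $H^n(F_\infty,\mu_p)\to H^n(F_\infty,\Gm)$ is injective. Thus the image of $\alpha$ in $\Sha^n_\mX(F,\Gm)$ is non-zero.
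\end{proof}

The proof shows that $\alpha$ is detected by a discrete valuation outside $\Omega_\mX$. So Proposition~\ref{shas agree} also fails at the residue characteristic.

\begin{thebibliography}{HHK15}

\bibitem[CH+20]{CH+} J.-L.~Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala and V.~Suresh. Local-global principles for tori over arithmetic curves. \emph{Algebr. Geom.} \textbf{7} (2020), 607--633.

\bibitem[CPS12]{CPS12} J.-L.~Colliot-Th\'el\`ene, R.~Parimala and V.~Suresh. Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves. \emph{Comment. Math. Helv.} \textbf{87} (2012), 1011--1033.

\bibitem[CPS16]{CPS16} J.-L.~Colliot-Th\'el\`ene, R.~Parimala and V.~Suresh. Lois de r\'eciprocit\'e sup\'erieures et points rationnels. \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 4219--4255.

\bibitem[CS77]{CS77} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. La $R$-\'equivalence sur les tores. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{10} (1977), 175--229.

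\bibitem[CS87]{CS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. Principal homogeneous spaces under flasque tori: applications. \emph{J. Algebra} \textbf{106} (1987), 148--205.

\bibitem[DC26]{DC} C.~De~Clercq. $R$-trivial Galois cohomology classes and cohomological $p$-dimension. arXiv:2610.22758.

\bibitem[EM75]{EM} S.~Endo and T.~Miyata. On a classification of the function fields of algebraic tori. \emph{Nagoya Math. J.} \textbf{56} (1975), 85--104.

\bibitem[Fel26]{Feld} N.~Feld. Finite-coefficient Gersten injectivity fails in ramified mixed characteristic. arXiv:2608.05005.

\bibitem[Fuj02]{Fuj} K.~Fujiwara. A proof of the absolute purity conjecture (after Gabber). In \emph{Algebraic Geometry 2000, Azumino}, Adv. Stud. Pure Math. \textbf{36} (2002), 153--183.

\bibitem[GMS03]{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre. \emph{Cohomological invariants in Galois cohomology}. Univ. Lecture Ser. \textbf{28}, Amer. Math. Soc., 2003.

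\bibitem[SGA1]{SGA1} A.~Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental}. Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[HHK14]{HHK14} D.~Harbater, J.~Hartmann and D.~Krashen. Local-global principles for Galois cohomology. \emph{Comment. Math. Helv.} \textbf{89} (2014), 215--253. arXiv:1208.6359.

\bibitem[HHK15]{HHK15} D.~Harbater, J.~Hartmann and D.~Krashen. Local-global principles for torsors over arithmetic curves. \emph{Amer. J. Math.} \textbf{137} (2015), 1559--1612.

\bibitem[HKP20]{HKP} D.~Harbater, D.~Krashen and A.~Pirutka. Local-global principles for curves over semi-global fields. arXiv:2001.05429.

\bibitem[Hu14]{Hu} Y.~Hu. A cohomological Hasse principle over two-dimensional local rings. arXiv:1401.7782.

\bibitem[Kah93]{Kahn} B.~Kahn. Deux th\'eor\`emes de comparaison en cohomologie \'etale; applications. \emph{Duke Math. J.} \textbf{69} (1993), 137--165.

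\bibitem[Kat82]{Kato82} K.~Kato. Galois cohomology of complete discrete valuation fields. In \emph{Algebraic $K$-theory, Part II}, Lecture Notes in Math. \textbf{967}, Springer, 1982, 215--238.

\bibitem[Kat86]{Kato86} K.~Kato. A Hasse principle for two-dimensional global fields. \emph{J. Reine Angew. Math.} \textbf{366} (1986), 142--183.

\bibitem[Lip75]{Lip75} J.~Lipman. Introduction to resolution of singularities. \emph{Proc. Sympos. Pure Math.} \textbf{29} (1975), 187--230.

\bibitem[Lip78]{Lip78} J.~Lipman. Desingularization of two-dimensional schemes. \emph{Ann. of Math.} \textbf{107} (1978), 151--207.

\bibitem[Mer85]{Mer} A.~S.~Merkurjev. Structure of the Brauer group of fields. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{49} (1985), 828--846.

\bibitem[Sak20]{Sak20} M.~Sakagaito. A note on Gersten's conjecture for \'etale cohomology over two-dimensional henselian regular local rings. \emph{C. R. Math.} \textbf{358} (2020), 33--39.

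\bibitem[Sak24]{Sak24} M.~Sakagaito. On \'etale hypercohomology of henselian regular local rings with values in $p$-adic \'etale Tate twists. \emph{Homology Homotopy Appl.} \textbf{26} (2024), no.~2, 21--48.

\bibitem[Sch94]{Sch} C.~Scheiderer. \emph{Real and \'etale cohomology}. Lecture Notes in Math. \textbf{1588}, Springer, 1994.

\bibitem[Ser97]{Serre} J.-P.~Serre. \emph{Galois cohomology}. Springer, 1997.

\bibitem[Voe11]{Voe} V.~Voevodsky. On motivic cohomology with $\mathbf Z/l$-coefficients. \emph{Ann. of Math.} \textbf{174} (2011), 401--438.

\bibitem[Wan48]{Wang} S.~Wang. A counter-example to Grunwald's theorem. \emph{Ann. of Math.} \textbf{49} (1948), 1008--1009.

\bibitem[Wan23]{YWang} Y.~Wang. Patching for \'etale algebras and the period-index problem for higher degree Galois cohomology groups over Hensel semi-global fields. arXiv:2310.20119.

\end{thebibliography}

\end{document}
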